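\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\rmd}{\mathrm d}

\begin{document}

\title{Sharp compactness bounds for dynamical gravastars and stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'asp\'ar and R\'acz found numerically that a thin-shell gravastar obeying the dominant energy condition stays less compact than the most compact static star, even after a dust shell has fallen onto it. We prove a counterpart of this statement for every smooth spherical body, with arbitrary time dependence and without an equation of state. If a body of mass $M$ obeys the dominant energy condition and remains inside a sphere of radius $R$ without forming a horizon or a singularity, then $2M/R$ is at most the Karageorgis--Stalker constant, approximately $0.963$. If in addition $p_r+2p_T\le\rho$, then $2M/R\le 8/9$. Both constants are sharp and were previously established for static bodies. It follows that the mass which any such gravastar can retain within its original radius is strictly below the limit set by the Schwarzschild radius. For the three-layer model the maximal mass of the dust shell is obtained in closed form over a range of the de Sitter parameter, and stiff matter is proved to be optimal there. The main inequality is derived in the appendix.
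\end{abstract}

\section{Introduction}

The gravastar of Mazur and Mottola \cite{MM} is a horizonless object in which layers of matter join a de Sitter core to a Schwarzschild exterior. Visser and Wiltshire \cite{VW} reduced these layers to a single shell. When the dominant energy condition (DEC) holds, the equilibria of this three-layer model satisfy $2M/R\le24/25$ \cite{HI}. Continuous models \cite{CFV}, formation scenarios \cite{NYH} and non-radial instabilities of shells \cite{PSP,MP} have also been studied.

G\'asp\'ar and R\'acz \cite{GR} tested the three-layer model non-linearly. They dropped a dust shell of mass $\varepsilon M$ onto a gravastar of mass $M$ and radius $2M\alpha_0$, and computed the largest admissible $\varepsilon$ for three classes of equation of state (EOS). In all their examples the moving gravastar stayed less compact than the most compact static star obeying the DEC. Stiff matter carried the largest load, and they asked for an analytic explanation. For a gravastar of unspecified structure they gave the bound $\varepsilon<\alpha_0-1$, which says that the composite system must lie outside its Schwarzschild radius.

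For static stars the limits are well understood. Buchdahl \cite{Bu} proved $2M/R\le8/9$ for fluid balls with non-increasing density. Andr\'easson \cite{An} obtained the sharp bound $1-(2\Omega+1)^{-2}$ when $\rho,p_r\ge0$ and $p_r+2p_T\le\Omega\rho$, where $p_r$ and $p_T$ are the radial and tangential pressures. Karageorgis and Stalker \cite{KS}, developing a method of Bondi \cite{Bo}, found the sharp bound $\approx0.963$ under the DEC with non-negative pressures. All these proofs rest on hydrostatic equilibrium. A quasi-static discussion is given in \cite{CSD}. Criteria for trapped surfaces such as \cite{SY,BMO} allow time dependence, but they require information about the interior. Three questions therefore arise:
\begin{itemize}
\item[(1)] Can motion or internal tension keep a body permanently more compact than the static limits allow?
\item[(2)] How much mass can a gravastar of unknown structure retain?
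\item[(3)] What is the exact maximal load of the three-layer model?
\end{itemize}

Our main result answers the first question in the negative, for the DEC and for Andr\'easson's condition with $\Omega\ge1$. As far as we know, these sharp bounds have not been proved before without staticity. For the second question it gives $\varepsilon\le C_{\rm A}\alpha_0-1$ with $C_{\rm A}\approx0.963$. The third is answered for de Sitter parameters $\eta$ below approximately $0.124$.

The method is the focusing argument of Hawking's singularity theorem \cite{HE}, with the roles of time and radius exchanged. We maximize a weighted length among spacelike curves that end on the sphere $r=R$, and show that excessive compactness produces a focal point. For the DEC the weight is constructed from the extremal static star.

Section 2 describes the setting, and section 3 studies the maximal curves. Section 4 contains the theorems and section 5 our conclusions. The appendix proves the focusing inequality under the DEC. We set $G=c=1$.

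\section{Spherical bodies with arbitrary interior}

\subsection{Parametrization}

Except in subsection \ref{three}, the spacetime is smooth and spherically symmetric, with a regular centre. Its metric is $g+r^2(\rmd\theta^2+\sin^2\theta\,\rmd\phi^2)$, where $g$ is a two-dimensional Lorentzian metric of scalar curvature $2K$. The Misner--Sharp mass $m$ is defined by
\[
f=g^{ab}\nabla_ar\nabla_br=1-2m/r ,
\]
and we write $a=\sqrt f$ where $f>0$. Einstein's equations read
\begin{equation}\label{ein}
\nabla_a\nabla_br=\frac m{r^2}g_{ab}-4\pi r\,(T_{ab}-g_{ab}\,g^{cd}T_{cd}),\qquad
8\pi p_T=\frac{\Box r}r-K .
\end{equation}
A radial frame is an orthonormal pair $(n,e)$ for $g$, with $n$ future timelike and $e$ outward. In such a frame put
\begin{gather*}
\rho=T(n,n),\quad j=T(n,e),\quad p_r=T(e,e),\quad \mu=4\pi r^2\rho,\quad J=4\pi r^2j,\\
q=e(r),\qquad b=n(r),\qquad x_\pm=q\pm b .
\end{gather*}
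Then $f=q^2-b^2=x_+x_-$, and \eqref{ein} gives
\begin{equation}\label{box}
r\Box r=1-f-4\pi r^2(\rho-p_r),\qquad e(m)=\mu q-Jb .
\end{equation}

\subsection{Conditions on the matter}

We consider two alternative hypotheses.
\begin{itemize}
\item[(A)] The DEC holds, i.e.\ $T(X,Y)\ge0$ for all future causal $X,Y$.
\item[(B)] $T(X,Y)\ge0$ for all \emph{radial} future causal $X,Y$, and $p_r+2p_T\le\Omega\rho$ in every radial frame, for a constant $\Omega\ge1$.
\end{itemize}
Both allow negative pressures, and in particular a de Sitter core. Collisionless matter satisfies (B) with $\Omega=1$. Either hypothesis implies $\rho\ge|j|$ and $\rho\ge p_r$.

Under (A), take $X=n+\vartheta$ and $Y=\hat n-\vartheta$, where $\vartheta$ is a unit tangential vector and $\hat n$ is any radial observer. This gives $p_T\le T(n,\hat n)$. Taking the infimum over $\hat n$ yields
\begin{equation}\label{pT}
p_T\le\sqrt{\rho^2-j^2}\, .
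\end{equation}

\subsection{Survival and collapse}

Let $\Gamma$ be the history of a sphere of fixed radius $R$, on which $2m<R$ and $r$ increases outward. The body may move arbitrarily inside $\Gamma$, and matter may cross $\Gamma$.

A \emph{window} is a compact region $\D$ of the orbit space, covered by smooth null coordinates, whose boundary consists of four segments:
\begin{itemize}
\item a segment of the centre, whose proper length $\Delta\tau$ is called the \emph{duration};
\item the ingoing light ray from $\Gamma$ to the past end of that segment;
\item the outgoing light ray from its future end to $\Gamma$;
\item the part of $\Gamma$ between the two rays.
\end{itemize}
We say that the interior of $\Gamma$ \emph{survives} if windows of arbitrarily long duration exist to the future of every point of $\Gamma$.

In a globally hyperbolic spacetime with Cauchy surfaces $\mathbb R^3$, survival holds whenever the centre is future complete, receives a light ray from every point of $\Gamma$, and can always send one back. Failure to survive thus means that the centre ends after a finite proper time or that a horizon separates it from $\Gamma$.

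\begin{lemma}\label{basic}
Under (A) or (B), one has $r\le R$, $x_\pm>0$ and $0<f\le1$ throughout a window.
\end{lemma}

\begin{proof}
Every point of $\D$ lies on an ingoing ray that comes from $\Gamma$ and on an outgoing ray that reaches $\Gamma$. By \eqref{ein}, $r$ is a concave function of the affine parameter on both. Hence $r$ strictly decreases along the first and strictly increases along the second, as it does at $\Gamma$. This gives $r\le R$ and $x_\pm>0$.

Since $\mu\ge|J|$ and $q>|b|$, \eqref{box} shows that $m$ is non-decreasing in outward spacelike directions, and by continuity in outward null ones (cf.\ \cite{Ha}). Every point of $\D$ can be reached from the central segment by such a curve in $\D$. Therefore $m\ge0$.
\end{proof}

\subsection{The stiff star in equilibrium}

Consider the autonomous system
\begin{equation}\label{ode}
\gamma_s=(2-\gamma)(1+\gamma)-(\gamma+5)\nu,\qquad
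\nu_s=h\,(\gamma+2+\nu),\qquad h=\frac{\nu(1-\nu)}\gamma ,
\end{equation}
where the subscript denotes $\rmd/\rmd s$. Introduce
\begin{gather*}
\delta=2-\gamma,\qquad \lambda=-\gamma_s=(7-\delta)\nu-\delta(3-\delta),\qquad A=4\gamma+6+\lambda,\\
\bar q=(1+\nu-h)^{-1/2},\qquad \bar W=\bar q\,(\gamma+2+\nu).
\end{gather*}
Differentiation gives $h_s=h(\gamma-\nu+2h)$, and then substitution gives
\begin{equation}\label{ids}
\bar q_s=-h\bar q,\qquad \bar W_s=-\lambda\bar q,\qquad
\bar W^2-\gamma=A\bar q^2,\qquad (\gamma+5)\bar W+\lambda\bar q=2A\bar q .
\end{equation}
The point $(\gamma,\nu)=(2,0)$ is a saddle. We follow the branch of its unstable manifold with $\nu>0$, which is tangent to $\nu=5\delta/7$.

\begin{lemma}\label{stiff}
This orbit reaches $\gamma=1$ at a finite $s$, which we normalize to be $0$. For $s\le0$,
\begin{equation}\label{bounds}
0<\delta\le1,\quad \tfrac12\delta\le\nu\le\tfrac34\delta,\quad
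(1+\delta)\nu\le\lambda\le\tfrac52\delta,\quad
\tfrac45\le\bar q<1,\quad \bar W>\gamma+2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\delta\le1$. On the line $\nu=\delta/2$ we have $\nu_s/\nu=2-\delta/4$, which exceeds $\delta_s/\delta=(1+\delta)/2$. On the line $\nu=3\delta/4$ we have $\nu_s/\nu\le2$, which is less than $\delta_s/\delta=(9+\delta)/4$. So the orbit stays between these lines. The bounds on $\lambda$ follow, and $\delta_s\ge\delta/2$ shows that $\delta=1$ is reached.

Next, $\bar q^{-2}-1=\nu(\nu+1-\delta)/(2-\delta)$ lies in $(0,9/16]$. Finally, $(\bar W-\gamma)_s=\lambda(1-\bar q)>0$, and $\bar W-\gamma\to2$ as $s\to-\infty$.
\end{proof}

To interpret the orbit, set $s=\ln(r/R)$. The static metric with $g_{rr}=\bar q^{-2}$ and $(\ln\sqrt{-g_{tt}})_s=\nu$ has
\[
\rho=p_r=p_T=\frac{\bar q^2(\nu+h)}{8\pi r^2},
\]
so it is the regular stiff fluid star. In the variables $x=2m/r$ and $y=8\pi r^2p_r$ of \cite{KS}, $s=0$ is its first intersection with the curve $(x+y)^2=4x(1-x)$. There $W_*=\bar W(0)$ satisfies $4W_*^2=(6-5x+y)^2/(1-x)$. This is exactly the constant defined in section 5.5 of \cite{KS}, where it is evaluated as $4W_*^2\approx37.924$. The static compactness bounds of \cite{KS} and \cite{An} are
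\begin{equation}\label{C}
C_{\rm A}=1-\frac{\bigl(W_*-\sqrt{W_*^2-5}\,\bigr)^2}{25}\approx0.963,\qquad
C_{\rm B}=1-\frac1{(2\Omega+1)^2}\, .
\end{equation}
No decimal value is used in our proofs.

\section{Maximal curves ending on the sphere}

\subsection{Choice of the curves}

We return to a time-dependent window $\D$ and put $s=\ln(r/R)$. In case (A) let $\gamma(s)$ be the function of Lemma \ref{stiff}. In case (B) let $\gamma=2$. Define
\begin{equation}
\tilde g=w^2g,\qquad w=\exp\int_0^s\gamma\,\rmd s .
\end{equation}
Since $1\le\gamma\le2$, we have $(r/R)^2\le w\le1$ in $\D$.

In two dimensions $-\tilde g$ is again Lorentzian. We orient it outward, so that its future causal curves are the outward spacelike or null curves of $g$, and $\Gamma$ is a spacelike hypersurface.

Let $p\in\D$ with $0<r(p)<R$. An outward curve from $p$ cannot cross either null side of $\D$, and $r$ increases along it. Until it reaches $\Gamma$, it therefore stays in a compact set where $\tilde g$ is smooth. In coordinates formed from the sum and difference of the null coordinates, these curves are graphs with Lipschitz constant one. They form a compact family, on which the $\tilde g$-length is upper semicontinuous. Hence there is a longest curve from $p$ to $\Gamma$, which we call a \emph{maximal curve}.

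We use the following standard fact \cite[ch.~10]{ON}. A causal curve of positive length that maximizes the length between a point and a spacelike hypersurface is a timelike geodesic. It is orthogonal to the hypersurface and has no focal point of the hypersurface in its interior. A maximal curve is thus a spacelike geodesic of $\tilde g$, orthogonal to $\Gamma$, with no focal point of $\Gamma$ except possibly at $p$.

\subsection{Dynamical equations}

Along a maximal curve let $e$ be the outward $g$-unit tangent and $\ell$ the $g$-arc length. A prime denotes $\rmd/\rmd\chi$, where $\rmd\chi=\rmd\ell/r$. Thus $s'=q$. The geodesic equation of $\tilde g$ is
\[
\nabla_ee=-(\gamma b/r)\,n,\qquad \nabla_en=-(\gamma b/r)\,e .
\]
For constant $\gamma$ this is the slicing condition of Guven and \'O Murchadha \cite{GO}, and $\gamma=2$ gives maximal slices. Together with \eqref{ein} it yields
\begin{equation}\label{qb}
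q'=\tfrac12(1-f)-\gamma b^2-\mu,\qquad b'=-\gamma qb-J .
\end{equation}

Let $N$ be the $\tilde g$-norm of the Jacobi field generated by the geodesics normal to $\Gamma$. It is positive except possibly at $p$, so $\zeta=N'/N$ is finite away from $p$. The Jacobi equation is $\rmd^2N/\rmd\tilde\ell^2=-\tilde KN$, where $\rmd\tilde\ell=wr\,\rmd\chi$ and
\[
w^2\tilde K=K-\Box\ln w=K-\gamma\frac{\Box r}r-(\gamma_s-\gamma)\frac f{r^2}\, .
\]
Using \eqref{ein} and \eqref{box}, we obtain
\begin{equation}\label{ric}
\begin{split}
\zeta'={}&-\zeta^2+(\gamma+1)q\zeta+(\gamma-1)(1-f)+(\gamma_s-\gamma)f\\
&+4\pi r^2\bigl[2p_T-(\gamma-1)(\rho-p_r)\bigr].
\end{split}
\end{equation}
Equations \eqref{qb} and \eqref{ric} are exact, and they contain only derivatives along the curve.

At the outer end $n$ is tangent to $\Gamma$. By \eqref{ein}, the outward proper acceleration of $\Gamma$ is $Z/R$, where
\[
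Z=\frac{m/R+4\pi R^2p_r}a\, .
\]
On $\Gamma$, the pressure $p_r$ always refers to this frame. The boundary values are
\begin{equation}\label{bv}
b=0,\qquad q=a,\qquad \zeta=Z+\gamma a .
\end{equation}

On slices through a regular centre, bounds of the type $x_\pm\le1$ are known from \cite{MO,GO}. Our curves need not define such slices, so we require the following variant.

\begin{lemma}\label{tilt}
If $w(x_+-1)$ or $w(x_--1)$ is positive at a point of a maximal curve, then it is at least as large at all points further inward.
\end{lemma}

\begin{proof}
From \eqref{qb},
\[
[w(x_\pm-1)]'=w\bigl[\gamma(f-q)+\tfrac12(1-f)-(\mu\pm J)\bigr].
\]
If $x_\pm\ge1$, then $x_\mp\le1$ because $f\le1$. Hence $1-2q+f=(1-x_+)(1-x_-)\le0$. The bracket is then at most $\frac12(1-\gamma)(1-f)\le0$.
\end{proof}

\subsection{Focusing}

Define the \emph{excess} on $\Gamma$ by
\begin{equation}\label{E}
E=\begin{cases}Z+3a-W_* & \text{in case (A)},\\
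Z-(\Omega+1)(1-a)&\text{in case (B)}.\end{cases}
\end{equation}
Let $\xi_0=1/3$ in case (A) and $\xi_0=1/(2\Omega+1)$ in case (B), and fix $\xi\in(0,\xi_0]$. The \emph{outer arc} of a maximal curve is the largest subarc ending on $\Gamma$ on which both $x_\pm\le1+\xi$. On this arc put
\begin{equation}\label{L}
L=\begin{cases}
\zeta+2q-\bar W(s)+\dfrac{(\gamma-1)\,b^2}{1+2\xi-q}&\text{in case (A)},\\[3mm]
\zeta-2-(\Omega-1)(1-q)&\text{in case (B)}.
\end{cases}
\end{equation}
By \eqref{bv}, $L=E$ at $\Gamma$.

\begin{lemma}\label{focus}
At every point of the outer arc, other than $p$, where $L\ge0$,
\begin{equation}\label{key}
L'\le-L^2+30\,\xi\,(1+L).
\end{equation}
\end{lemma}

\begin{proof}
Case (A) is treated in the appendix. In case (B) write $c=\Omega-1$, $t=1-q$, $z=\zeta-2=L+ct$ and $\Pi=(1-x_+)(1-x_-)$. Equations \eqref{ric} and \eqref{qb} give
\[
\zeta'\le-z^2-(1+3t)z-3\Pi+c\mu,\qquad q'=t-\tfrac12t^2-\tfrac32b^2-\mu .
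\]
The terms in $\mu$ cancel in $L'=\zeta'+cq'$, leaving
\[
L'\le-L^2-[1+(2\Omega+1)t]\,L-3\Pi-\tfrac c2(7t^2+3b^2)-c^2t^2 .
\]
Since $0<x_\pm\le1+\xi$, we have $t\ge-\xi$ and $\Pi\ge-\xi$. Hence $L'\le-L^2+3\xi$.
\end{proof}

\section{Results}

\subsection{The compactness bound}

\begin{theorem}\label{main}
Suppose that (A) or (B) holds in a window $\D$, and that $E\ge E_0>0$ on $\Gamma\cap\D$. Then the duration of $\D$ satisfies
\begin{equation}\label{life}
\Delta\tau\le\frac{4(S+2)\,{\rm e}^{4S}}\xi\,R,\qquad\text{where}\quad
S=\frac2{E_0},\quad \xi=\min\Bigl\{\xi_0,\frac{E_0^2}{60(1+E_0)}\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the outer arc is short.} With this $\xi$, \eqref{key} gives $L'\le-L^2/2$ wherever $L\ge E_0$. Moving inward from $\Gamma$, the function $L$ therefore increases, and $1/L$ decreases at a rate of at least $1/2$ per unit $\chi$. Since $L$ is finite away from $p$, the $\chi$-length of the outer arc is at most $S$. On this arc $s'=q\le2$, so
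\begin{equation}\label{arc}
r\ge R\,{\rm e}^{-2S},\qquad w\ge{\rm e}^{-4S}.
\end{equation}

\emph{Step 2: maximal curves from small radii are tilted and have bounded length.} Fix $r_1\in(0,R\,{\rm e}^{-2S})$. By Lemma \ref{basic}, $\Gamma_1=\D\cap\{r=r_1\}$ is a timelike curve joining the two null sides of $\D$. Consider a maximal curve from $p\in\Gamma_1$. By \eqref{arc} its outer arc does not reach $p$, so one of $x_\pm$ equals $1+\xi$ at the inner end of that arc. Call this function $x$. By Lemma \ref{tilt},
\begin{equation}\label{tilted}
w(x-1)\ge\xi\,{\rm e}^{-4S}
\end{equation}
on the rest of the curve. In particular $\rmd r/\rmd\ell=q>1/2$ there. The outer arc contributes at most $RS$ to the $\tilde g$-length and the rest at most $2R$. The total is at most $R(S+2)$.

Let $\beta$ be the rapidity between $n$ and the tangent of $\Gamma_1$ at $p$. Then $x\le a\,{\rm e}^{|\beta|}$, so $x-1\le{\rm e}^{|\beta|}-1\le2|\sinh\beta|$. Thus every maximal curve from $\Gamma_1$ satisfies
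\begin{equation}\label{P}
w(r_1)\,|\sinh\beta|\ge P,\qquad P=\tfrac12\,\xi\,{\rm e}^{-4S}.
\end{equation}

\emph{Step 3: a long window contains a maximal curve of small tilt.} Parametrize $\Gamma_1$ by proper time $\tau\in[0,\tau_1]$, and suppose that $\tau_1>2R(S+2)/P$. Then there is a smooth function $H(\tau)$ with $|\rmd H/\rmd\tau|<P$ which vanishes at $\tau_1/2$ and exceeds $R(S+2)$ at both ends.

Among all outward curves from $\Gamma_1$ to $\Gamma$, maximize the $\tilde g$-length minus the value of $H$ at the initial point. The maximum is attained, by the compactness argument of subsection 3.1, and the maximizer is a maximal curve. The functional is positive for a maximal curve from the midpoint, and negative for all curves from the two ends. So the initial point is interior to $\Gamma_1$. The first variation of length now gives
\[
w(r_1)\,|\sinh\beta|=|\rmd H/\rmd\tau|<P ,
\]
which contradicts \eqref{P}. Hence $\tau_1\le2R(S+2)/P$. Since the centre is regular, $\tau_1\to\Delta\tau$ as $r_1\to0$, and \eqref{life} follows.
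\end{proof}

\begin{corollary}\label{cor}
Assume (A) or (B), and let $C$ be the corresponding constant in \eqref{C}. If the interior of $\Gamma$ survives and $p_r\ge0$ on $\Gamma$, then towards the future along $\Gamma$
\begin{equation}
\liminf\frac{2m}R\le C .
\end{equation}
In particular, a surviving body of mass $M$ that is surrounded by vacuum and eventually stays inside $\Gamma$ satisfies $2M/R\le C$.
\end{corollary}

\begin{proof}
If $p_r\ge0$, then $Z\ge(1-a^2)/2a$. In the two cases this gives
\[
E\ge\frac12\Bigl(5a+\frac1a\Bigr)-W_*,\qquad
E\ge\frac{(1-a)\,[1-(2\Omega+1)a]}{2a}\, .
\]
Each right-hand side vanishes at $a=\sqrt{1-C}$ and is strictly decreasing up to that value. If the lower limit of $2m/R$ exceeded $C$, then $E$ would eventually be bounded below by a positive constant. By Theorem \ref{main}, all late windows would have uniformly bounded duration, contrary to survival.
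\end{proof}

The constants $C_{\rm A}$ and, for $\Omega=1$, $C_{\rm B}=8/9$ cannot be lowered. Regular static bodies survive, and Theorem 4.1 of \cite{KS} provides static bodies with non-negative pressures that approach these values under the respective hypotheses.

Those examples may have jumps in $\rho$. To remove them, place $\Gamma$ just below the surface, where $p_r>0$. With $p_T$ fixed by equality in the energy condition, the static equations are ordinary differential equations for $m$ and $p_r$. Their solutions depend continuously on the free function $\rho-p_r\ge0$ in the $L^1$ norm, so this function can be smoothed near each jump.

\subsection{Dust falling onto a generic gravastar}

Take any smooth gravastar of mass $M$ and radius $R=2M\alpha_0$, and let matter of gravitational mass $\varepsilon M$ fall onto it. The matter may arrive in any number of portions and may interact with the gravastar in any way compatible with the DEC. If the composite body eventually stays within the original radius and survives, Corollary \ref{cor} gives
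\begin{equation}\label{load}
\varepsilon\le C_{\rm A}\,\alpha_0-1 .
\end{equation}
A heavier load must either cause collapse or drive matter outside that radius at arbitrarily late times. The bound $\varepsilon<\alpha_0-1$ of \cite{GR}, which needs no energy condition, leaves room for a positive load at every $\alpha_0>1$. By contrast, \eqref{load} leaves none for $\alpha_0\le1/C_{\rm A}\approx1.038$.

Case (B) applies to gravastars whose tangential pressure violates the DEC. Suppose that such a body obeys the radial part of the DEC and survives inside the radius $2M\alpha$. Then for each $\Omega\ge1$ with $2\Omega+1<\sqrt{\alpha/(\alpha-1)}$, it must have $p_r+2p_T>\Omega\rho$ somewhere, at arbitrarily late times. Radial motion therefore cannot remove the need for stresses of order $\rho/\sqrt{\alpha-1}$ in a close black hole mimicker.

\subsection{The three-layer model}\label{three}

An infinitely thin shell is not covered by Theorem \ref{main}, but it can be treated directly, and no confinement assumption is needed. Take the de Sitter radius as the unit of length, so that the parameter of \cite{GR} is $\eta=4M^2$. Let the shell have radius $r$, surface density $\sigma>0$ and surface pressure $p$. A dot denotes the derivative with respect to its proper time. Put
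\begin{gather*}
y=\sqrt{1-r^2},\quad a=\sqrt{1-2M/r},\quad U=4y-\frac1y,\quad V=\frac12\Bigl(5a+\frac1a\Bigr),\\
Q=4\pi\sigma r^4,\qquad \Phi=r^3(y-a).
\end{gather*}
Then $\rmd\Phi/\rmd r=r^2(U-V)$. The junction conditions \cite{VW,GR} give
\begin{gather}
Q=r^3\bigl(\sqrt{y^2+\dot r^2}-\sqrt{a^2+\dot r^2}\,\bigr),\qquad
\dot Q=8\pi r^3(\sigma-p)\,\dot r,\label{j1}\\
8\pi r(\sigma-p)=U-V-\Bigl(\frac1a-\frac1y\Bigr)r\ddot r\qquad\text{whenever }\dot r=0.\label{j2}
\end{gather}
From \eqref{j1},
\begin{equation}\label{speed}
0\le\Phi-Q\le r^3|\dot r| .
\end{equation}

We first rewrite the known region of equilibria obeying the DEC \cite{VW,HI}. In equilibrium $p>0$, so the condition is $V\le U$. This means that $U\ge\sqrt5$ and $a_-\le a\le a_+$, where
\begin{equation}\label{roots}
a_\pm=\tfrac15\bigl(U\pm\sqrt{U^2-5}\,\bigr),\qquad a_+a_-=\tfrac15 .
\end{equation}
Equivalently, $M$ lies between $M_{\min}(r)=r(1-a_+^2)/2$ and $M_{\max}(r)=r(1-a_-^2)/2$.

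As $r$ grows, $a_+$ decreases and $a_-$ increases from $1/5$ to $1/\sqrt5$. So $M_{\min}$ is increasing. Moreover,
\[
\frac{\rmd\ln M_{\max}}{\rmd y}=-\frac y{1-y^2}+\frac{4a_-^3(4+y^{-2})}{(1-a_-^2)(1-5a_-^2)}
\]
increases with $r$ from $-\infty$ to $+\infty$. Thus $M_{\max}$ increases up to a single maximum, at a radius $r_c$, and then decreases. This maximum is the critical configuration $(\alpha_0,\eta)\approx(1.1503,0.1944)$ of \cite{VW,GR}. From these values and \eqref{roots},
\[
\eta_1:=4M_{\min}(r_c)^2\approx0.124 .
\]
For $\eta<\eta_1$ the largest equilibrium radius $r_+=2M\alpha_+$ solves $M_{\min}(r_+)=M$. It satisfies $r_+<r_c$, and the shell there has $p=\sigma$.

\begin{theorem}\label{shell}
Let a dust shell of gravitational mass $\varepsilon M$, with any inward speed, merge with a three-layer gravastar that obeys the DEC and is in equilibrium at radius $r_0$. Afterwards let $\sigma>0$ and $p\le\sigma$, with no EOS assumed.
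\begin{itemize}
\item[(i)] If $(1+\varepsilon)M>M_{\max}(\min\{r_0,r_c\})$, the surface reaches its Schwarzschild radius in finite proper time. In particular this happens if $\varepsilon>\frac{24}{25}\alpha_0-1$, where $\alpha_0=r_0/2M$.
\item[(ii)] Fix $\eta<\eta_1$. Over all such equilibria, impact speeds and surface matter, the largest load that avoids collapse is
\begin{equation}\label{emax}
\varepsilon_{\max}=\alpha_+-1-\frac{\alpha_+^2}{25(\alpha_+-1)}\, .
\end{equation}
It is attained for the EOS $p=\sigma$, with $r_0=r_+$ and the dust deposited at rest.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may assume $r_0>2(1+\varepsilon)M$. Evaluate $a$, $V$ and $\Phi$ with the new mass. The hypothesis gives $V>U$ for all $r\le r_0$ outside the horizon. Conservation of momentum gives $\dot r\le0$ just after the collision \cite[appendix]{GR}. By \eqref{j2}, $\ddot r<0$ whenever $\dot r=0$, so $\dot r<0$ at all later times.

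Consequently $\Phi$ strictly increases in time, while $Q$ does not increase. By \eqref{speed}, $|\dot r|$ is bounded away from zero after any initial interval, which proves collapse. The last assertion follows from $a_-\ge1/5$.

(ii) Every allowed equilibrium has $r_0\le r_+<r_c$. By (i), avoiding collapse requires $(1+\varepsilon)M\le M_{\max}(r_+)$.

Conversely, let this inequality hold, let $p=\sigma$, and deposit the dust at rest at $r_+$. If equality holds, then $U=V$ and the loaded shell is in equilibrium. Otherwise $\rmd\Phi/\rmd r>0$ at $r_+$ for $\varepsilon>0$. Since $Q=\Phi(r_+)$ is conserved, \eqref{speed} prevents the shell from moving below $r_+$.

At the maximal load $a$ changes from $a_+$ to $a_-$. By \eqref{roots},
\[
\Bigl(1-\frac1{\alpha_+}\Bigr)\Bigl(1-\frac{1+\varepsilon_{\max}}{\alpha_+}\Bigr)=\frac1{25},
\]
which is \eqref{emax}.
\end{proof}

Formula \eqref{emax} explains two numerical findings of \cite{GR}. The ratio $\varepsilon_{\max}/(\alpha_+-1)$ tends to $24/25$ as $\eta\to0$, which is the value $0.96$ reported there. The point $(\eta,\alpha_0)\approx(0.124,1.44)$, where the response was seen to change character, corresponds to $\eta=\eta_1$.

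The formula also qualifies the remark in \cite{GR} that loaded gravastars stay outside the Buchdahl radius. Measured with the mass after the collision, the compactness at maximal load is $1-\alpha_+/[25(\alpha_+-1)]$. This exceeds $8/9$ whenever $\alpha_+>25/16$. For example, $\alpha_+=2$ gives $\varepsilon_{\max}=21/25$ and compactness $23/25$.

\section{Conclusions}

The sharp compactness bounds of static stars remain valid for time-dependent spherical bodies. Under the DEC, no smooth gravastar can stay more compact than the most compact conventional star, whatever its structure and motion. Under the further condition $p_r+2p_T\le\rho$, no body can survive permanently inside a radius smaller than $9M/4$. This applies, in particular, to smooth spherical solutions of the Einstein--Vlasov system with a regular centre.

These results have definite limits. Theorem \ref{main} restricts how long an excess of compactness can last, and it does not forbid a brief excess followed by expansion or loss of mass. It does not decide between a horizon and a naked singularity, and the constant in \eqref{life} has not been optimized. In the three-layer model, the optimality of stiff matter conjectured in \cite{GR} is proved for dust deposited at rest with $\eta<\eta_1$. For larger $\eta$, or for a prescribed non-zero impact speed, Theorem \ref{shell} gives only an upper bound on the load.

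\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{focus} in case (A). Write
\begin{gather*}
\kappa=\gamma-1=1-\delta,\qquad t=1+2\xi-q,\qquad \bar t=1-\bar q,\qquad d=\bar q-q,\\
\psi=b^2/t,\qquad W=\zeta+2q,\qquad \Delta=W-\bar W,\qquad B=2\bar W-(\gamma+5)q .
\end{gather*}
Thus $L=\Delta+\kappa\psi$. On the outer arc $|b|\le1+\xi-q<t$, so $0\le\psi<t<5/3$.

\medskip\noindent\emph{The matter terms.} From \eqref{qb} and \eqref{ric},
\begin{equation}\label{W}
W'=\gamma-W^2+(\gamma+5)Wq-Aq^2+\lambda b^2+\mathcal M ,
\end{equation}
where $\mathcal M=4\pi r^2[2p_T-\kappa(\rho-p_r)]-2\mu$. By \eqref{pT} and $\rho\ge p_r$,
\[
\mathcal M\le2\sqrt{\mu^2-J^2}-2\mu\le-J^2/\mu .
\]
If $\mu=0$, then $J=0$ and we read $J^2/\mu$ as zero. Subtracting $\bar W'=-\lambda\bar qq$ from \eqref{W} and using \eqref{ids}, we get
\begin{equation}\label{De}
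\Delta'\le-\Delta^2-B\Delta-Ad^2+\lambda t\psi-J^2/\mu .
\end{equation}
Next, \eqref{qb} gives
\[
\psi'=-2\gamma q\psi+\frac\psi t\Bigl[\frac{1-f}2-\gamma b^2\Bigr]
-\Bigl(\frac{2bJ}t+\frac{\mu b^2}{t^2}\Bigr).
\]
The square bracket is at most $(1-q^2)/2\le t(1+q)/2$. The last term, with its sign, is at most $J^2/\mu$. Since $\kappa'=-\lambda q$ and $0\le\kappa\le1$,
\begin{equation}\label{ps}
(\kappa\psi)'\le\psi\Bigl[-\lambda q+\kappa\Bigl(\frac{1+q}2-2\gamma q\Bigr)\Bigr]+J^2/\mu .
\end{equation}
The matter terms cancel in the sum of \eqref{De} and \eqref{ps}. Substituting $\Delta=L-\kappa\psi$ and dropping $-\kappa^2\psi^2$, we obtain
\begin{equation}\label{sum}
L'\le-L^2-(B-2\kappa\psi)L+(\psi\Theta-Ad^2)+2\xi\lambda\psi ,
\end{equation}
where
\[
\Theta=\lambda(1-2q)+\kappa\Bigl[\frac{1+q}2-2\gamma q+B\Bigr].
\]

\medskip\noindent\emph{The second and fourth terms of \eqref{sum}.} By \eqref{bounds}, $\bar W>\gamma+2$. Hence $B\ge(\gamma+5)(1-q)=(\gamma+5)(t-2\xi)$. Together with $\psi<t<5/3$ and $\lambda\le5/2$, this gives
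\begin{equation}\label{easy}
B-2\kappa\psi\ge-14\xi,\qquad 2\xi\lambda\psi\le9\xi .
\end{equation}

\medskip\noindent\emph{The third term.} The function $\Theta$ is linear in $q$. Explicitly, $\Theta=kd-\Theta_0$ with
\[
k=2\lambda+\kappa\bigl(3\gamma+\tfrac92\bigr),\qquad
\Theta_0=\lambda(2\bar q-1)+\kappa\bigl[\bar q\,(\gamma+\tfrac12-2\nu)-\tfrac12\bigr].
\]
We claim that
\begin{equation}\label{claim}
k\le\tfrac34A\le\tfrac{21}2,\qquad \Theta_0\ge\tfrac13k\bar t .
\end{equation}
The first pair of inequalities follows from $\lambda\le5\delta/2$, because
\[
3A-4k=\delta(30+12\kappa)-5\lambda,\qquad A=14-4\delta+\lambda .
\]
For the last one, use $\bar t\le1/5$ and then $\lambda\ge(1+\delta)\nu$:
\begin{align*}
\Theta_0-\tfrac13k\bar t
&=\lambda\bigl(1-\tfrac83\bar t\,\bigr)+\kappa\bigl[\gamma-2\nu-\bar t\,(2\gamma+2-2\nu)\bigr]\\
&\ge\tfrac1{15}\bigl[7\lambda+3(1-\delta)(4-3\delta-8\nu)\bigr]\\
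&\ge\tfrac1{15}\bigl[(31\delta-17)\nu+3(1-\delta)(4-3\delta)\bigr].
\end{align*}
This is non-negative if $31\delta\ge17$. Otherwise $\nu\le\delta$ shows that the last bracket is at least $40\delta^2-38\delta+12$, which is positive for all $\delta$. This proves \eqref{claim}.

If $d\le\bar t/3$, then $\Theta\le0$ and $\psi\Theta\le0$. If $d>\bar t/3$, we use $\psi<t=d+\bar t+2\xi$, the bound $d<1$, and the identity
\[
(d+\bar t\,)\bigl(d-\tfrac13\bar t\,\bigr)=\tfrac43d^2-\tfrac13(d-\bar t\,)^2 .
\]
In both cases
\begin{equation}\label{hard}
\psi\Theta\le\tfrac43kd^2+2\xi k\le Ad^2+21\xi .
\end{equation}
Inserting \eqref{easy} and \eqref{hard} into \eqref{sum} gives $L'\le-L^2+14\xi L+30\xi$ for $L\ge0$, which implies \eqref{key}. \hfill$\Box$

\end{document}
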